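\documentclass[a4paper, 11pt, reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm, amsmath, amssymb, enumitem, mathtools, lmodern, fullpage}
\usepackage{hyperref}

\numberwithin{equation}{section}
\setlist[enumerate]{leftmargin=*, label={\rm(\arabic*)}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{rmks}{Remarks}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Ic}{\mathcal{I}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Qc}{\mathcal{Q}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\SL}{\operatorname{SL}}
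\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\dist}{dist}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\g}{\gamma}
\renewcommand{\k}{\kappa}
\newcommand{\om}{\omega}
\renewcommand{\t}{\tau}
\newcommand{\Ga}{\Gamma}

\title[Existence and uniqueness of bimodular completions]{Existence and uniqueness of bimodular completions and functions of Knopp}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bringmann and Mono completed certain functions of Knopp to bimodular forms with five properties. We prove that, in every real weight, a function has a completion with these properties if and only if it is holomorphic and periodic. We also decide when the completion can be chosen to be bounded or of polynomial growth. In positive weight, a square-integrable completion is unique once its correction term is negligible in mean square. In weight greater than one, we classify the functions having such a completion. The completion of Bringmann and Mono turns out to be this distinguished one. We extend it to weight two and to single classes of quadratic forms, and we expand Knopp's functions into repeated integrals of Zagier's cusp forms.
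\end{abstract}

\maketitle

\section{Introduction and statement of results}

Throughout, $\t=u+iv$ and $z=x+iy$ lie in the upper half-plane $\H$, $e(t)\coloneqq e^{2\pi it}$, and $q^n\coloneqq e(n\t)$. We fix a positive discriminant $D$ which is not a square, and write $\Qc_D$ for the set of integral forms $Q=[a,b,c]$ with $b^2-4ac=D$. For $\Ac\subseteq\Qc_D$ and integers $\ell\ge2$, $k\ge0$, let
\[
f_{\ell,\Ac}(\t)\coloneqq\sum_{Q\in\Ac}\frac1{Q(\t,1)^\ell},\qquad
\psi_{k+1,\Ac}(\t)\coloneqq\sum_{Q\in\Ac}\frac{\Lc_Q(\t)}{Q(\t,1)^{k+1}},\qquad
\Lc_Q(\t)\coloneqq\Log\left(\frac{\t-\alpha_Q^-}{\t-\alpha_Q^+}\right),
\]
where $\alpha_Q^\pm\coloneqq\frac{-b\pm\sqrt D}{2a}$ and $\Log$ is the principal branch. If $\Ac=\Qc_D$, then we use the index $D$ instead of $\Ac$. The $f_{\ell,D}$ are Zagier's cusp forms \cite{zagier75}. The $\psi_{k+1,D}$ with $k\in2\N$ go back to Knopp \cite{knopp90}, and they transform in weight $2k+2$ only up to an error term. The same is true of Parson's modular integrals \cite{parson}
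\[
\varphi_{k+1,D}(\t)\coloneqq\frac12\sum_{Q=[a,b,c]\in\Qc_D}\frac{\sgn(a)}{Q(\t,1)^{k+1}},\qquad k\in2\N.
\]

Bringmann and Mono \cite{BM} restored the modularity of $\psi_{k+1,D}$ by means of a second variable. We describe their result in a more general setting. Let $\Ga\subseteq\SL_2(\Z)$ be a subgroup of finite index which contains $\Ga_\infty\coloneqq\{\pm T^n\colon n\in\Z\}$, where $T\coloneqq\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. Let $\chi$ be a unitary multiplier system of weight $\k\in\R$ on $\Ga$, so that $J(\g,\t)\coloneqq\chi(\g)(c\t+d)^\k$ is a cocycle with $J(-I,\t)=1$. We say that $\om\colon\H\times\H\to\C$ is a {\it completion} of $\psi\colon\H\to\C$ if the following hold.
\begin{enumerate}[label={\rm(C\arabic*)}]
\item The function $\om$ is {\it bimodular} of weight $(\k,0)$, that is, $\om(\g\t,\g z)=J(\g,\t)\om(\t,z)$ for $\g\in\Ga$.
\item We have $\lim_{z\to i\infty}\om(\t,z)=\psi(\t)$.
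\item We have $\lim_{\t\to i\infty}\om(\t,z)=0$.
\item The function $\om$ is holomorphic on $\H\times\H$.
\item We have $\om(\t,\t)=0$.
\end{enumerate}
Both limits are understood to be uniform for bounded real part and locally uniform in the other variable. Consider the series
\begin{equation}\label{eq:omegadef}
\om_{k+1,\Ac}(\t,z)\coloneqq\sum_{Q\in\Ac}\frac{\Lc_Q(\t)-\Lc_Q(z)}{Q(\t,1)^{k+1}}.
\end{equation}
For $k\in2\N$, Theorem 1.1 and Corollary 1.2 of \cite{BM} establish these five properties for $\om_{k+1,D}$ and $\psi_{k+1,D}$, with $\Ga=\SL_2(\Z)$ and $\k=2k+2$.\footnote{Theorem 1.1 of \cite{BM} is phrased in terms of $\Omega_{k+1,D}(\t,w)=\om_{k+1,D}(\t,\ol w)$ on $\H\times(-\H)$. The same substitution translates all of our results to that domain.}

Completions involving a second variable are also known for Eichler integrals and false theta functions by work of Bringmann and Nazaroglu \cite{BN}; see \cite{BPI, CCFR} for recent instances. Each of these constructions starts from a special representation of the function to be completed. Other recent work on the functions of Zagier and Parson \cite{LS, St} concerns cycle integrals. To our knowledge, it has not been determined which functions have a completion, or in which sense a completion is unique.

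Our first result settles the existence question. We call $\psi$ {\it periodic} if $\psi(\t+1)=\chi(T)\psi(\t)$. Fourier indices $n$ accordingly run through the real numbers with $e(n)=\chi(T)$. We call $\om$ {\it bounded} if $v^{\frac\k2}|\om(\t,z)|$ is bounded on $\H\times\H$. We say that $\om$ has {\it polynomial growth} if $|\om(\t,z)|$ is bounded by a power of $2+|\t|+|z|+\frac1v+\frac1y$.

\begin{thm}\label{thm:existence}
Let $\k\in\R$ and $\psi\colon\H\to\C$.
\begin{enumerate}
\item The function $\psi$ has a completion if and only if it is holomorphic and periodic.
\item It has a completion of polynomial growth if and only if, in addition, it vanishes at $i\infty$.
\item If $\k>0$, then $\psi$ has a bounded completion if and only if it is holomorphic, periodic, and satisfies Hecke's bound $\psi(\t)\ll v^{-\frac\k2}$ on $\H$. If $\k\le0$, then every bounded completion is zero.
\end{enumerate}
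In each case, the completion can be chosen to vanish to arbitrarily high order along $z=\t$.
\end{thm}

Thus no information on the transformation behaviour of $\psi$ is needed beyond periodicity. The price for this is a failure of uniqueness.

\begin{cor}\label{cor:nonunique}
The completions of the zero function which have polynomial growth form a vector space of infinite dimension. If $\k>0$, then so do the bounded ones. In particular, {\rm(C1)--(C5)} do not characterize $\om_{k+1,D}$.
\end{cor}

To single out one completion, we ask that the correction term $\om-\psi$ be small near the real line. Let $d\mu\coloneqq v^{-2}du\,dv$. For a holomorphic bimodular form $\om$, let $M_r(\t)$ be the mean of $|\om(\t,\cdot)|^2$ over the hyperbolic circle of radius $r$ around $\t$. For such $\om$ and for continuous $F\colon\H\to\C$, we set
\[
\|\om\|^2\coloneqq\sup_{r>0}\frac1{\mu(\Ga\backslash\H)}\int_{\Ga\backslash\H}M_r(\t)v^\k d\mu(\t),\qquad
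\|F\|_*^2\coloneqq\limsup_{v\to0^+}v^\k\int_0^1|F(u+iv)|^2du.
\]
If $\om$ does not depend on $z$, then $\|\om\|$ is the Petersson norm. Let $\Hc$ be the space of all $\om$ which satisfy (C1), (C4), (C5), and $\|\om\|<\infty$. We call $F$ {\it negligible} if $\|F\|_*=0$. A completion $\om$ of $\psi$ is called {\it tight} if $\om\in\Hc$ and $\om(\cdot,z)-\psi$ is negligible for some $z\in\H$.

Tight completions are built from cusp forms of higher weight. For $\k\ge0$, $m\in\N$, and a cusp form $f=\sum_{n>0}a(n)q^n\in S_{\k+2m}\coloneqq S_{\k+2m}(\Ga,\chi)$, define $\D^{-m}f\coloneqq\sum_{n>0}a(n)n^{-m}q^n$ and
\begin{equation}\label{eq:Idef}
\Ic_mf(\t,z)\coloneqq\frac{(2\pi i(\t-z))^m}{(m-1)!}\int_0^1f(\t+s(z-\t))s^{m-1}(1-s)^{\k+m-1}ds.
\end{equation}
We also require the convergence factors
\[
E_m(Y)\coloneqq\frac1{(m-1)!}\int_0^Ye^{-s}s^{m-1}\left(1-\frac sY\right)^{\k+m-1}ds,\qquad Y>0,
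\]
which lie in $[0,1]$ and tend to $1$ as $Y\to\infty$.

\begin{thm}\label{thm:tight}
Let $\k>0$, and let $\psi=\sum_nc(n)q^n$ be holomorphic and periodic.
\begin{enumerate}
\item There is at most one $\widehat\psi\in\Hc$ such that $\widehat\psi(\cdot,z)-\psi$ is negligible for some $z\in\H$. In particular, $\psi$ has at most one tight completion.
\item The function $\widehat\psi$ exists if and only if there are $f_m=\sum_{n>0}a_m(n)q^n\in S_{\k+2m}$ such that
\begin{equation}\label{eq:mean}
\lim_{M\to\infty}\Big\|\psi-\sum_{m=1}^M\D^{-m}f_m\Big\|_*=0.
\end{equation}
In this case $\widehat\psi=\sum_{m\ge1}\Ic_mf_m$, we have $\|\widehat\psi\|=\|\psi\|_*$, and $\widehat\psi(\cdot,z)-\psi$ is negligible for every $z$. The $f_m$ are determined by the Petersson products
\begin{equation}\label{eq:recover}
\langle f_m,g\rangle=\frac{\Ga(\k+2m)}{(4\pi)^{2m}\Ga(\k)}\lim_{v\to0^+}v^\k\sum_{n>0}\frac{c(n)\ol{b(n)}}{n^m}e^{-4\pi nv},\qquad g=\sum_{n>0}b(n)q^n\in S_{\k+2m}.
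\end{equation}
\item Let $\k>1$. Then $\psi$ has a tight completion if and only if \eqref{eq:mean} holds and, locally uniformly,
\begin{equation}\label{eq:summable}
\psi(\t)=\lim_{y\to\infty}\sum_{m\ge1}\sum_{n>0}E_m(2\pi ny)\frac{a_m(n)}{n^m}q^n.
\end{equation}
Condition \eqref{eq:summable} holds whenever $\sum_{m\ge1}\D^{-m}f_m$ converges normally on $\H$ to $\psi$.
\end{enumerate}
\end{thm}

\begin{rmks}\
\begin{enumerate}
\item Negligibility is the exact threshold for uniqueness. Bounded completions lie in $\Hc$. Hence, by Corollary \ref{cor:nonunique}, uniqueness fails if one merely requires $\|\om(\cdot,z)-\psi\|_*\le\eps$ for some $\eps>0$.
\item Condition \eqref{eq:summable} cannot be omitted. For instance, $q^n$ with $n>0$ satisfies \eqref{eq:mean} with all $f_m=0$, and so it has no tight completion.
\item For $0<\k\le1$, our proof still shows that \eqref{eq:summable} is equivalent to (C2) for $\widehat\psi$. It does not yield (C3) in this range.
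\end{enumerate}
\end{rmks}

Finally, we return to quadratic forms. The following theorem characterizes the completion of Bringmann and Mono. It also covers weight $2$, odd $k$, and single classes.

\begin{thm}\label{thm:Knopp}
Let $k\in\N_0$ and $\k=2k+2$, let $\chi$ be trivial, and let $\Ac\subseteq\Qc_D$ be $\Ga$-invariant.
\begin{enumerate}
\item The function $\om_{k+1,\Ac}$ is the unique tight completion of $\psi_{k+1,\Ac}$.
\item We have, both normally on $\H$ and with respect to $\|\cdot\|_*$,
\[
\psi_{k+1,\Ac}=\sum_{\substack{m\ge1\\ m\text{ odd}}}A_m\left(\frac{i\sqrt D}{2\pi}\right)^m\D^{-m}f_{k+1+m,\Ac},\qquad A_m\coloneqq\frac{2(2k+2m+1)(k+m)!}{m(2k+m+1)\,k!}.
\]
Replacing $\D^{-m}$ by $\Ic_m$ gives an orthogonal expansion of $\om_{k+1,\Ac}$ in $\Hc$.
\item Let $k\in2\N$. Then $\varphi_{k+1,D}$ has a bounded completion, but no tight completion.
\end{enumerate}
\end{thm}

\begin{rmks}\
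\begin{enumerate}
\item By \eqref{eq:recover}, the Fourier coefficients of the single function $\psi_{k+1,D}$ with $k$ even determine the cusp forms $f_{\ell,D}$ for all even $\ell\ge k+2$.
\item Up to normalization, $\Ic_m$ is a holographic operator of Kobayashi and Pevzner \cite{KP}. For $\k=0$ and cocompact groups it was found by Adachi \cite{adachi}, whose method we follow in Subsection \ref{sec:diagonal} and Proposition \ref{prop:decomp}. The new step in Theorem \ref{thm:tight} is that $\om\mapsto\om(\cdot,z)$ is an isometry from $\|\cdot\|$ to $\|\cdot\|_*$.
\end{enumerate}
\end{rmks}

We proceed as follows. Section \ref{sec:prelim} collects the necessary background. In Section \ref{sec:existence} we give two constructions of completions and deduce Theorem \ref{thm:existence} and Corollary \ref{cor:nonunique}. Section \ref{sec:tight} treats the space $\Hc$ and Theorem \ref{thm:tight}, and Section \ref{sec:Knopp} contains the proof of Theorem \ref{thm:Knopp}.

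\section{Preliminaries}\label{sec:prelim}

\subsection{Modular forms and horocycles}

Forms of weight $\ell\in\k+2\Z$ always carry the multiplier $\chi$. Their Petersson product is normalized as
\[
\langle f,g\rangle\coloneqq\frac1{\mu(\Ga\backslash\H)}\int_{\Ga\backslash\H}f\ol gv^\ell d\mu.
\]
A holomorphic form $f$ of weight $\ell\ge2$ is a cusp form if and only if it is square-integrable, and if and only if $v^{\frac\ell2}|f|$ is bounded.

In weight $\ell$, the {\it Maass raising and lowering operators} are $R\coloneqq2i\frac\partial{\partial\t}+\frac\ell v$ and $L\coloneqq-2iv^2\frac\partial{\partial\ol\t}$. They change the weight by $\pm2$ and commute with the action of $\SL_2(\R)$. Write $(s)_j\coloneqq s(s+1)\cdots(s+j-1)$. If $f$ is holomorphic of weight $\ell$, then induction gives
\begin{equation}\label{eq:raising}
R^jf=\sum_{r=0}^j\binom jr(\ell+r)_{j-r}v^{r-j}(2i)^rf^{(r)},\qquad LR^jf=-j(\ell+j-1)R^{j-1}f.
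\end{equation}
By Stokes' theorem, applied with cutoff functions of bounded gradient, we have
\begin{equation}\label{eq:adjoint}
\langle Rf,g\rangle=-\langle f,Lg\rangle
\end{equation}
whenever $f$, $g$ are smooth and $f$, $Rf$, $g$, $Lg$ are square-integrable. If $f\in S_\ell$, then each $R^jf$ decays exponentially at the cusps, and hence
\begin{equation}\label{eq:Rnorm}
\langle R^jf,R^jf\rangle=j!(\ell)_j\langle f,f\rangle.
\end{equation}

Set $\sigma_\t\coloneqq v^{-\frac12}\left(\begin{smallmatrix}v&u\\0&1\end{smallmatrix}\right)$. We use Sarnak's theorem on long closed horocycles.

\begin{lemma}[\cite{sarnak}]\label{lem:sarnak}
Let $F$ be a bounded Borel function on $\Ga\backslash\SL_2(\R)$ which is continuous almost everywhere. As $v\to0^+$, the integral $\int_0^1F(\sigma_\t)du$ tends to the integral of $F$ with respect to the invariant probability measure.
\end{lemma}

Sarnak treats smooth functions of compact support. As the limit is a probability measure, the version above follows from the portmanteau theorem.

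\subsection{Expansions along the diagonal}\label{sec:diagonal}

Let
\[
\zeta\coloneqq\frac{z-\t}{z-\ol\t},\qquad X\coloneqq2iv\zeta,\qquad\text{so that}\qquad\frac1X=\frac1{z-\t}+\frac1{2iv}.
\]
The diagonal action of $\SL_2(\R)$ multiplies $X$ by $(c\t+d)^{-2}$. A holomorphic bimodular form thus has an expansion $\om(\t,z)=\sum_{j\ge0}\om_j(\t)X^j$, whose {\it coefficients} $\om_j$ are smooth forms of weight $\k+2j$. The hyperbolic circles around $\t$ are the level sets of $|\zeta|$, and $\frac{\partial X}{\partial\ol\t}=\frac{X^2}{4v^2}$. Hence Parseval's identity and holomorphy in $\t$ give
\begin{equation}\label{eq:coeffs}
\|\om\|^2=\sum_{j\ge0}4^j\langle\om_j,\om_j\rangle,\qquad L\om_j=\frac i2(j-1)\om_{j-1}\quad(j\ge1).
\end{equation}
In particular, $\|\cdot\|$ comes from an inner product. Note that \eqref{eq:Idef} makes sense for every holomorphic function $f$ on $\H$.

\begin{lemma}\label{lem:Im}
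Let $\k\ge0$, $m\in\N$, and $C_m\coloneqq\frac{(-2\pi i)^m}{(\k+m)_m}$.
\begin{enumerate}
\item If $f$ is holomorphic on $\H$, then near the diagonal
\begin{equation}\label{eq:Iexp}
\Ic_mf=C_m\sum_{j\ge0}\frac{(m)_jf^{(j)}(\t)}{j!(\k+2m)_j}(z-\t)^{m+j}=C_m\sum_{j\ge0}\frac{(m)_jR^jf(\t)}{(2i)^jj!(\k+2m)_j}X^{m+j}.
\end{equation}
In particular, $\Ic_m$ intertwines the actions of $\SL_2(\R)$ of weights $\k+2m$ and $(\k,0)$.
\item Let $0\ne f\in S_{\k+2m}$. If $\k>0$, then $\|\Ic_mf\|^2=\frac{(4\pi)^{2m}}{(\k)_{2m}}\langle f,f\rangle$. If $\k=0$, then $\|\Ic_mf\|=\infty$.
\item Let $f\in S_{\k+2m}$, and let $\om$ be a holomorphic bimodular form with square-integrable coefficients and $\om_m=0$. Then $\langle(\Ic_mf)_j,\om_j\rangle=0$ for all $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The first series arises from the Taylor expansion of $f$ and the beta integral. Insert $z-\t=X(1-\frac X{2iv})^{-1}$. The coefficient of $X^{m+j}$ is then
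\[
C_m\sum_{r=0}^j\frac{(m)_r(m+r)_{j-r}}{r!(j-r)!(\k+2m)_r}(2iv)^{r-j}f^{(r)}(\t),
\]
and \eqref{eq:raising} gives the second series.

(2) By \eqref{eq:Rnorm}, \eqref{eq:coeffs}, and \eqref{eq:Iexp}, we have
\[
\|\Ic_mf\|^2=4^m|C_m|^2\langle f,f\rangle\sum_{j\ge0}\frac{(m)_j^2}{j!(\k+2m)_j}.
\]
For $\k>0$, Gauss' formula evaluates the sum as $\Ga(\k+2m)\Ga(\k)\Ga(\k+m)^{-2}$. For $\k=0$, its terms are of size $j^{-1}$.

(3) By \eqref{eq:adjoint} and \eqref{eq:coeffs}, $\langle R^jf,\om_{m+j}\rangle$ is a multiple of $\langle f,\om_m\rangle=0$.
\end{proof}

\subsection{Integral binary quadratic forms}

The group $\SL_2(\R)$ acts on real forms by $(Q\circ\g)(\t,1)=(c\t+d)^2Q(\g\t,1)$. For $Q=[a,b,c]\in\Qc_D$, we have $Q(\t,1)=a(\t-\alpha_Q^+)(\t-\alpha_Q^-)$ and $|Q(\t,1)|^2=Dv^2+(a|\t|^2+bu+c)^2$. Therefore
\begin{equation}\label{eq:Qtrivial}
|Q(\t,1)|\ge\max\big(\sqrt Dv,v^2\big).
\end{equation}
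Moreover, $\Lc_Q(z)=\int_{\alpha_Q^-}^{\alpha_Q^+}\frac{ds}{z-s}$, which gives
\begin{equation}\label{eq:LQ}
|\Lc_Q(z)|\le\frac{\sqrt D}{|a|y},\qquad\Lc_Q(\t)-\Lc_Q(z)=\sqrt D\int_\t^z\frac{dw}{Q(w,1)}.
\end{equation}

\begin{lemma}\label{lem:Qsums}
Let $\beta_Q\coloneqq|\frac b{2a}|$, $A\ge1$, and $s>1$.
\begin{enumerate}
\item If $|u|\le A$ and $v\ge\frac1A$, then $|Q(\t,1)|\gg_{A,D}|a|(1+v+\beta_Q)^2$ for $Q\in\Qc_D$.
\item The series $\sum_{Q\in\Qc_D}|a|^{-s}(1+\beta_Q)^{-s}$ converges.
\item The function $\sum_{Q\in\Qc_D}v^s|Q(\t,1)|^{-s}$ is bounded on $\H$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from $|\t-\alpha_Q^\pm|\ge\max(v,\beta_Q-A-\sqrt D)$. Part (2) holds because $b^2\equiv D\pmod{4a}$ has $O_{D,\eps}(|a|^\eps)$ solutions modulo $2a$. The function in (3) is $\SL_2(\Z)$-invariant, and it is bounded on the standard fundamental domain by (1) and (2).
\end{proof}

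\section{Proof of Theorem \ref{thm:existence} and of Corollary \ref{cor:nonunique}}\label{sec:existence}

\subsection{Completions by Poincar\'e series}

Our first construction averages a function which vanishes to high order on the diagonal. Such vanishing produces convergence, as in Ohsawa's series $\sum_\g(\g z-\g\t)^N$ (see \cite[Section 1]{adachi}). We begin with the function to be averaged.

\begin{lemma}\label{lem:seed}
Let $N\in\N$, and let $F$ be holomorphic and periodic. There is a holomorphic function $\phi$ on $\H\times\H$ with $\phi(\t+1,z+1)=\chi(T)\phi(\t,z)$ and the following properties.
\begin{enumerate}
\item We have $\lim_{z\to i\infty}\phi(\t,z)=F(\t)$ and $\lim_{\t\to i\infty}\phi(\t,z)=0$.
\item If $v\le A$ and $|z-\t|\le A$, then $\phi(\t,z)\ll_A|z-\t|^N$.
\item If $F$ vanishes at $i\infty$, then $\phi(\t,z)\ll|z-\t|^N$ on all of $\H\times\H$.
\end{enumerate}
\end{lemma}

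\begin{proof}
Write $F=\sum_nb(n)q^n$ and $t\coloneqq z-\t$. Choose $0<\delta_n\le1$ such that $\sum_n|b(n)|\delta_n^N<\infty$ and such that $N\delta_n\le\frac n2$ for $n>0$. The entire function $G(w)\coloneqq\pi^{-\frac12}\int_0^\infty e^{-(s+iw)^2}ds$ tends to $1$ as $w\to i\infty$, and it satisfies
\begin{equation}\label{eq:G}
|G(w)|\le\exp\left(\re(w)^2-\min(0,\im(w))^2\right).
\end{equation}
We set $\phi\coloneqq\phi^++\phi^-$, where
\[
\phi^+\coloneqq\sum_{n>0}b(n)q^n(1-e(\delta_nt))^N,\qquad\phi^-\coloneqq\sum_{n\le0}b(n)q^n(1-e(\delta_nt))^NG(t+2\pi in).
\]
Since $\im(t)>-v$, we have $|1-e(\delta_nt)|\le2\pi\delta_n|t|e^{2\pi\delta_nv}$. Let $n_0$ be the smallest positive index. Estimating termwise, we obtain
\[
\phi^+\ll|t|^Ne^{-\pi n_0v},\qquad\phi^-\ll|t|^Ne^{2\pi Nv+\re(t)^2}\sum_{n\le0}|b(n)|e^{2\pi|n|v}.
\]
The last sum is finite, because the Fourier series of $F$ converges absolutely on $\H$. This proves locally uniform convergence, (2), and (3). It also shows that $\phi^+\to0$ as $\t\to i\infty$.

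If $v\ge2y$ and $n\le0$, then $\im(t+2\pi in)\le-\frac v2-2\pi|n|$. By \eqref{eq:G}, we then have $|q^nG(t+2\pi in)|\le\exp(\re(t)^2-\frac{v^2}4)$. Hence $\phi^-\to0$ as $\t\to i\infty$ as well. Finally, $|1-e(\delta_nt)|\le2$ for $y\ge v$, so that $\phi\to F$ as $z\to i\infty$ by dominated convergence.
\end{proof}

To suppress the non-trivial cosets in both limits, we use $h(\t)\coloneqq q^{-1}\Delta(\t)=\prod_{j\ge1}(1-q^j)^{24}$. This function has no zeros in $\H$ and tends to $1$ at $i\infty$.

\begin{prop}\label{prop:poincare}
Let $\psi$ be holomorphic and periodic, let $N\ge|\k|+15$, and let $\phi$ be attached to $F=\frac\psi h$ by Lemma \ref{lem:seed}. Then
\[
\om(\t,z)\coloneqq\sum_{\g\in\Ga_\infty\backslash\Ga}\frac{h(\g\t)h(\g z)\phi(\g\t,\g z)}{J(\g,\t)}
\]
is a completion of $\psi$ which vanishes to order at least $N$ on the diagonal. If $\psi$ vanishes at $i\infty$, then $\om$ has polynomial growth.
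\end{prop}

\begin{proof}
Let $\g=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\Ga$ with $c\ge1$. We use that $|c\t+d|\ge v$, $|cz+d|\ge y$, and
\begin{equation}\label{eq:cosets}
\g z-\g\t=\frac{z-\t}{(cz+d)(c\t+d)},\qquad\sum_{c\ge1}\sum_{d\in\Z}|cz+d|^{-3}\ll y^{-2}+y^{-3}.
\end{equation}
Suppose that $v,y\ge\eps$. Then $\g\t$ and $\g z$ lie within Euclidean distance $\frac1\eps$ of $\frac ac$. Thus Lemma \ref{lem:seed} (2) applies to them, and $h(\g\t)\ll_\eps|c\t+d|^{12}|\Delta(\t)|$, and similarly for $z$. The term belonging to $\g$ is therefore
\[
\ll_\eps|\Delta(\t)\Delta(z)||z-\t|^N|c\t+d|^{12-\k-N}|cz+d|^{12-N}\ll_\eps\frac{|\Delta(\t)\Delta(z)||z-\t|^N}{|cz+d|^3}.
\]
Hence the series converges absolutely and locally uniformly, which gives (C1) and (C4). Moreover,
\[
\om(\t,z)=h(\t)h(z)\phi(\t,z)+O_\eps\left(|\Delta(\t)\Delta(z)||z-\t|^N\right).
\]
As $\Delta$ decays exponentially, Lemma \ref{lem:seed} yields (C2), (C3), and the order of vanishing.

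Now let $\psi$ vanish at $i\infty$. We have $h(\t)\ll1+v^{-6}$ on $\H$, and thus $h(\g\t)\ll(v^{-12}+v^{-6})|c\t+d|^{12}$ for $c\ge1$. We repeat the estimate with this bound and with Lemma \ref{lem:seed} (3). The term belonging to $\g$ is then at most $|z-\t|^N|cz+d|^{-3}$ times a fixed polynomial in $\frac1v$ and $\frac1y$. Polynomial growth follows from \eqref{eq:cosets}.
\end{proof}

\subsection{Bounded completions}

Our second construction interpolates values at the cusps. Radial limits of bounded holomorphic functions can be prescribed on countable sets by work of Belna, Colwell, and Piranian \cite{BCP}. We need a version which is linear in the data, and we obtain it from a telescoping sum in the spirit of Jones \cite{jones}. Let $\g_0,\g_1,\dots$ be representatives of $\Ga_\infty\backslash\Ga$.

\begin{lemma}\label{lem:peak}
There are holomorphic functions $g_0,g_1,\dots$ on $\H$ such that $\sum_{j\ge0}|g_j|\le1$ and such that, for each $j$, we have $g_j(z)\to1$ as $\im(\g_jz)\to\infty$.
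\end{lemma}

\begin{proof}
The points $x_j\coloneqq\g_j^{-1}\infty$ are distinct, so $\g_jx_l$ is a real number for $j\ne l$. Define
\[
W_l(z)\coloneqq-i2^l\sum_{j<l}(\g_jz-\g_jx_l),\qquad p_l\coloneqq\frac1{1+W_l},\qquad g_j\coloneqq p_j^2\prod_{l>j}(1-p_l)^2.
\]
Since $\re(W_l(z))=2^l\sum_{j<l}\im(\g_jz)\ge0$, we have
\[
|p_l|^2+|1-p_l|^2\le1,\qquad|p_l(z)|\le\frac{2^{-l}}{\im(\g_jz)}\quad(l>j).
\]
By the second inequality, the product in $g_j$ converges locally uniformly and tends to $1$ as $\im(\g_jz)\to\infty$. In this limit $z\to x_j$ on the Riemann sphere, and so $W_j(z)\to0$ and $g_j(z)\to1$. Let $P_j\coloneqq\prod_{l\ge j}|1-p_l|^2\in[0,1]$. The first inequality gives $|g_j|\le P_{j+1}-P_j$, and summing over $j$ finishes the proof.
\end{proof}

We combine this with a variant of the reproducing kernel used by Bers \cite{bers}, namely
\[
K(\t,z;w)\coloneqq\left(\frac{w-\ol w}{\t-\ol w}\right)^{\k+N}\left(\frac{z-\t}{z-\ol w}\right)^N,\qquad w=\xi+i\eta\in\H.
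\]
The first base has positive real part, and we take the principal power. We also introduce the cocycle $\widetilde J(\g,w)\coloneqq J(\g,w)\big(\frac{cw+d}{c\ol w+d}\big)^N$.

\begin{lemma}\label{lem:kernel}
Let $\k>0$, $N\in\N$, and $s\coloneqq\k+N$.
\begin{enumerate}
\item For $\g\in\Ga$, we have $K(\g\t,\g z;\g w)=J(\g,\t)\widetilde J(\g,w)^{-1}K(\t,z;w)$.
\item The function $\eta^{s-\frac\k2}|i-\ol w|^{-s}$ is integrable with respect to $d\mu(w)$. Furthermore, the integral $\int_\H|K(\t,z;w)|(\frac v\eta)^{\frac\k2}d\mu(w)$ is bounded on $\H\times\H$.
\item If $\psi$ is holomorphic and periodic and satisfies Hecke's bound, then
\[
\psi(\t)=\frac{s-1}{4\pi}\int_\H\left(\frac{w-\ol w}{\t-\ol w}\right)^s\psi(w)d\mu(w).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Under $\g$, the two bases are multiplied by $\frac{c\t+d}{cw+d}$ and $\frac{c\ol w+d}{c\t+d}$, respectively. The $\k$-th power of the first base is thus multiplied by $J(\g,\t)J(\g,w)^{-1}$ up to a factor which is independent of $\t$. Setting $\t=w$ shows that this factor is $1$.

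(2) Integrating over $\xi$ leaves a multiple of $\int_0^\infty\eta^{\frac\k2+N-2}(1+\eta)^{1-s}d\eta$, which is finite. The second integral is invariant under the diagonal action of $\SL_2(\R)$. We may therefore assume that $\t=i$ and $z=iy$ with $y\ge1$. Then $|z-\t|\le|z-\ol w|$, and the first claim applies.

(3) The integral converges absolutely by (2), and only indices $n>0$ occur in $\psi$. We have
\[
\left(\frac{w-\ol w}{\t-\ol w}\right)^s=\frac{(4\pi\eta)^s}{\Ga(s)}\int_0^\infty p^{s-1}e(p(\t-\ol w))dp.
\]
By Fourier inversion, the integral of this function against $e(nw)\,d\xi$ equals $\frac{(4\pi\eta)^s}{\Ga(s)}n^{s-1}e^{-4\pi n\eta}q^n$. Integrating against $\eta^{-2}d\eta$ gives $\frac{4\pi}{s-1}q^n$. Both steps may be carried out termwise, since $s>1$ and the Fourier series of $\psi$ converges absolutely.
\end{proof}

\begin{prop}\label{prop:bounded}
Let $\k>0$ and $N\in\N$. If $\psi$ is holomorphic and periodic and satisfies Hecke's bound, then it has a bounded completion which vanishes to order at least $N$ on the diagonal.
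\end{prop}

\begin{proof}
Let $\mathcal F\subset\H$ be an open set whose translates under $\Ga/\{\pm I\}$ are disjoint and cover $\H$ up to a null set. For $w\in\mathcal F$, $z\in\H$, and $\g\in\Ga$, define
\[
B(w,z)\coloneqq\sum_{j\ge0}g_j(z)\frac{\psi(\g_jw)}{\widetilde J(\g_j,w)},\qquad B(\g w,\g z)\coloneqq\widetilde J(\g,w)B(w,z).
\]
Then $B$ is measurable in $w$ and holomorphic in $z$. By Lemma \ref{lem:peak} and Hecke's bound, we have $B(w,z)\ll\eta^{-\frac\k2}$ uniformly on $\Ga\mathcal F\times\H$.

Let $w\in\mathcal F$ and $\g\in\Ga_\infty\g_j$. As $y\to\infty$, we have $g_j(\g^{-1}z)\to1$, and consequently $\sum_{l\ne j}|g_l(\g^{-1}z)|\to0$. Since $\psi$ is periodic, it follows that
\begin{equation}\label{eq:Blimit}
B(\g w,z)=\widetilde J(\g,w)B\left(w,\g^{-1}z\right)\longrightarrow\frac{\widetilde J(\g,w)}{\widetilde J(\g_j,w)}\psi(\g_jw)=\psi(\g w).
\end{equation}
We now set
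\[
\om(\t,z)\coloneqq\frac{\k+N-1}{4\pi}\int_\H K(\t,z;w)B(w,z)d\mu(w).
\]
For $\t$ in a compact set, the integrand is $O(y^{-N}|z-\t|^N)$ times the integrable function in Lemma \ref{lem:kernel} (2). This gives (C4) and the order of vanishing. It also allows us to let $z\to i\infty$ under the integral, so that (C2) follows from \eqref{eq:Blimit} and Lemma \ref{lem:kernel} (3). Lemma \ref{lem:kernel} (1) gives (C1). By Lemma \ref{lem:kernel} (2), the function $\om$ is bounded, and this implies (C3) because $\k>0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:existence} and of Corollary \ref{cor:nonunique}}

\begin{proof}[Proof of Theorem \ref{thm:existence}]
Propositions \ref{prop:poincare} and \ref{prop:bounded} prove all existence claims, including the one on the order of vanishing. Conversely, let $\om$ be a completion of $\psi$.

(1) By (C2) and (C4), $\psi$ is holomorphic. It is periodic by (C1) with $\g=T$.

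(2) Suppose that $\om$ has polynomial growth, and write $\psi=\sum_nc(n)q^n$. The integral
\[
c_n(t)\coloneqq\int_0^1\om(\t,\t+t)q^{-n}du
\]
does not depend on $v>\max(0,-\im(t))$, and so it is an entire function of $t$. We have $c_n(0)=0$ by (C5), and $c_n(iy)\to c(n)$ as $y\to\infty$ by (C2). If $n<0$, then letting $v\to\infty$ shows that $c_n=0$. If $n=0$, then the choice $v=1+|t|$ shows that $c_0$ is a polynomial. As $c_0(iy)$ converges, this polynomial is constant, and hence zero. Thus $c(n)=0$ for $n\le0$.

(3) Suppose that $\om$ is bounded. Then (C2) gives Hecke's bound. If $\k<0$, then $\om(\cdot,z)$ tends to $0$ along the real line, and so it vanishes by the reflection principle.

Let $\k=0$ and assume that $\om\ne0$ (compare \cite[Corollary 2]{adachi}). Let $m$ be minimal with $\om_m\ne0$, so that $m\ge1$ by (C5). Since $\|\om\|<\infty$, \eqref{eq:coeffs} shows that $f\coloneqq C_m^{-1}\om_m\in S_{2m}$. Applying Lemma \ref{lem:Im} (3) to $\om-\Ic_mf$ gives $\|\om\|\ge\|\Ic_mf\|$. This contradicts Lemma \ref{lem:Im} (2).
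\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:nonunique}]
Fix an index $n>0$. A completion of $q^n$ is non-zero, so it has a finite order of vanishing along the diagonal. By Theorem \ref{thm:existence}, there are completions $\om^{[0]},\om^{[1]},\dots$ of $q^n$ with the required growth and with strictly increasing orders. They are linearly independent. Hence so are the completions $\om^{[j]}-\om^{[0]}$, $j\ge1$, of the zero function.
\end{proof}

\section{The space \texorpdfstring{$\Hc$}{H} and the proof of Theorem \ref{thm:tight}}\label{sec:tight}

In this section we assume that $\k>0$.

\subsection{An orthogonal decomposition}

We denote the hyperbolic distance by $\dist$, and the hyperbolic disc of radius $r$ around $z$ by $\Bc(z,r)$.

\begin{lemma}\label{lem:trace}
Let $\om\in\Hc$.
\begin{enumerate}
\item If one of $\t$, $z$ is confined to a compact set, then $v^\k|\om(\t,z)|^2\ll e^{\dist(\t,z)}\|\om\|^2$.
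\item For every $z\in\H$, we have $\|\om(\cdot,z)\|_*\ll_z\|\om\|$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $P(\t,z)\coloneqq v^\k|\om(\t,z)|^2$ is invariant under the diagonal action of $\Ga$. Let $U_r$ be the set of pairs at distance less than $r$. Polar coordinates around $\t$ give
\begin{equation}\label{eq:tube}
\int_{\Ga\backslash U_r}P\,d\mu\,d\mu=\int_{\Ga\backslash\H}\int_{\Bc(\t,r)}P(\t,z)d\mu(z)d\mu(\t)\ll e^r\|\om\|^2.
\end{equation}
By the mean value inequality in both variables, we have
\begin{equation}\label{eq:submean}
P(\t,z)\ll\int_{\Bc(\t,1)\times\Bc(z,1)}P\,d\mu\,d\mu.
\end{equation}
If $\mathcal K\subset\H$ is compact, then the projections of $\mathcal K\times\H$ and $\H\times\mathcal K$ to $\Ga\backslash(\H\times\H)$ have fibres of bounded size. So (1) follows from \eqref{eq:tube} with $r=\dist(\t,z)+2$.

For (2), we integrate \eqref{eq:submean} over $0\le u\le1$, with $v\le1$. A given point lies in $\Bc(u+iv,1)$ for a set of $u$ of measure $O(v)$. All domains of integration lie in $U_r\cap(\H\times\Bc(z,1))$ for some $r=\log(\frac1v)+O_z(1)$. Hence $\int_0^1P(\t,z)du\ll_zve^r\|\om\|^2\ll_z\|\om\|^2$.
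\end{proof}

By Lemma \ref{lem:trace} (1), a Cauchy sequence in $\Hc$ converges locally uniformly. Together with \eqref{eq:coeffs} and Fatou's lemma, this shows that $\Hc$ is a Hilbert space.

\begin{prop}\label{prop:decomp}
The space $\Hc$ is the orthogonal Hilbert sum of the spaces $\Ic_m(S_{\k+2m})$, $m\in\N$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:Im}, these spaces lie in $\Hc$ and are mutually orthogonal. Let $\om\in\Hc$ be non-zero, and let $m\ge1$ be minimal with $\om_m\ne0$. By \eqref{eq:coeffs}, $f\coloneqq C_m^{-1}\om_m$ is holomorphic and square-integrable, and hence a cusp form. Lemma \ref{lem:Im} (3) shows that $\om-\Ic_mf$ is orthogonal to $\Ic_mf\ne0$. So $\om$ is not orthogonal to $\Ic_mf$, and the sum has trivial orthogonal complement.
\end{proof}

\subsection{Behaviour near the real line}

\begin{lemma}\label{lem:negligible}
If $f\in S_{\k+2m}$ and $z\in\H$, then $\Ic_mf(\cdot,z)-\D^{-m}f$ is negligible.
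\end{lemma}

\begin{proof}
Let $0\le u\le1$ and $v\le\frac y2$. Termwise integration gives
\[
\D^{-m}f(\t)=\frac{(2\pi i(\t-z))^m}{(m-1)!}\int_0^\infty f(\t+s(z-\t))s^{m-1}ds.
\]
We compare with \eqref{eq:Idef}. We have $f(\t+s(z-\t))\ll_z(v+s)^{-\frac\k2-m}$, and $1-(1-s)^{\k+m-1}\ll s$ on $[0,1]$. Thus
\[
v^{\frac\k2}\left|\Ic_mf(\t,z)-\D^{-m}f(\t)\right|\ll_z\int_0^\infty\left(\frac v{v+s}\right)^{\frac\k2}\min\left(1,\frac1s\right)ds.
\]
As $v\to0^+$, this tends to $0$ by dominated convergence.
\end{proof}

The next lemma is a form of the Rankin--Selberg asymptotics. Its constant agrees with the one in Lemma \ref{lem:Im} (2).

\begin{lemma}\label{lem:RS}
Let $l,m\in\N$, $f\in S_{\k+2l}$, and $g\in S_{\k+2m}$. Then
\[
\lim_{v\to0^+}v^\k\int_0^1\D^{-l}f(\t)\ol{\D^{-m}g(\t)}du=\begin{cases}\frac{(4\pi)^{2m}}{(\k)_{2m}}\langle f,g\rangle&\text{if }l=m,\\0&\text{otherwise}.\end{cases}
\]
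\end{lemma}

\begin{proof}
Let $p\coloneqq l+m$ and $S(v)\coloneqq v^{\k+p}\int_0^1f(\t)\ol{g(\t)}du$. The function
\[
\sigma=\begin{pmatrix}a&b\\c&d\end{pmatrix}\longmapsto f(\sigma i)\ol{g(\sigma i)}\im(\sigma i)^{\k+p}\left(\frac{d+ci}{d-ci}\right)^{m-l}
\]
is bounded and continuous on $\Ga\backslash\SL_2(\R)$. Its mean is $\langle f,g\rangle$ if $l=m$, and $0$ otherwise. Hence $S$ is bounded, and by Lemma \ref{lem:sarnak} it tends to this mean as $v\to0^+$. Comparing Fourier expansions gives
\[
v^\k\int_0^1\D^{-l}f(\t)\ol{\D^{-m}g(\t)}du=\frac{(4\pi)^p}{(p-1)!}\int_0^\infty S(v(1+s))\frac{s^{p-1}}{(1+s)^{\k+p}}ds.
\]
The claim follows from dominated convergence and the beta integral.
\end{proof}

\begin{prop}\label{prop:isometry}
Let $\om=\sum_{m\ge1}\Ic_mf_m\in\Hc$ and $z\in\H$. Then
\[
\lim_{M\to\infty}\Big\|\om(\cdot,z)-\sum_{m=1}^M\D^{-m}f_m\Big\|_*=0,\qquad\|\om(\cdot,z)\|_*=\|\om\|.
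\]
\end{prop}

\begin{proof}
The first claim follows from Lemmas \ref{lem:trace} (2) and \ref{lem:negligible}. By Lemmas \ref{lem:Im} (2) and \ref{lem:RS} and by orthogonality, all finite sums satisfy
\begin{equation}\label{eq:finiteiso}
\Big\|\sum_m\D^{-m}f_m\Big\|_*=\Big\|\sum_m\Ic_mf_m\Big\|.
\end{equation}
Passing to the limit gives the second claim.
\end{proof}

\subsection{Proof of Theorem \ref{thm:tight}}

\begin{proof}[Proof of Theorem \ref{thm:tight}]
(1) By the first part of Proposition \ref{prop:isometry}, $\om(\cdot,z)-\om(\cdot,z')$ is negligible for all $\om\in\Hc$ and $z,z'\in\H$. The condition on $\widehat\psi$ is therefore independent of $z$. The difference $\om$ of two solutions then satisfies $\|\om\|=\|\om(\cdot,z)\|_*=0$.

(2) If $\widehat\psi$ exists, then we expand it by Proposition \ref{prop:decomp}. Proposition \ref{prop:isometry} gives \eqref{eq:mean} and $\|\widehat\psi\|=\|\psi\|_*$. Conversely, assume \eqref{eq:mean}. By \eqref{eq:finiteiso}, the series $\sum_m\Ic_mf_m$ converges in $\Hc$. By Proposition \ref{prop:isometry}, its sum has the property required of $\widehat\psi$. Finally, \eqref{eq:mean}, Lemma \ref{lem:RS}, and the Cauchy--Schwarz inequality give
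\[
\lim_{v\to0^+}v^\k\int_0^1\psi(\t)\ol{\D^{-m}g(\t)}du=\frac{(4\pi)^{2m}}{(\k)_{2m}}\langle f_m,g\rangle,
\]
which is \eqref{eq:recover}.

(3) By (1) and (2), a tight completion exists if and only if \eqref{eq:mean} holds and $\widehat\psi$ satisfies (C2) and (C3). As $\t\to i\infty$, Lemma \ref{lem:trace} (1) gives $|\widehat\psi(\t,z)|^2\ll v^{1-\k}$. Thus (C3) holds for $\k>1$.

Let $\t$ lie in a compact set, let $x$ be bounded, and let $y$ be large. The same lemma gives $\widehat\psi(\t,z')\ll\sqrt y$ for $|z'-z|\le\frac y2$. By Cauchy's estimate, $\widehat\psi(\t,z)-\widehat\psi(\t,\t+iy)\ll y^{-\frac12}$. On the other hand, \eqref{eq:Idef} yields
\[
\Ic_mf_m(\t,\t+iy)=\sum_{n>0}E_m(2\pi ny)\frac{a_m(n)}{n^m}q^n.
\]
Hence (C2) is equivalent to \eqref{eq:summable}.

If $\sum_m\D^{-m}f_m$ converges normally to $\psi$, then estimating Fourier coefficients at height $\frac v2$ shows that $\sum_{m,n}|a_m(n)|n^{-m}e^{-2\pi nv}<\infty$ for all $v>0$. Now \eqref{eq:summable} follows from dominated convergence.
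\end{proof}

\section{The functions \texorpdfstring{$\om_{k+1,\Ac}$}{omega} and the proof of Theorem \ref{thm:Knopp}}\label{sec:Knopp}

In this section $k\in\N_0$, $\k=2k+2$, $\chi$ is trivial, and $\Ac\subseteq\Qc_D$ is $\Ga$-invariant. Implied constants may depend on $k$ and $D$. By Lemma \ref{lem:Qsums}, we have $f_{\ell,\Ac}\in S_{2\ell}$ for $\ell\ge2$.

\subsection{Tightness}

\begin{prop}\label{prop:Knopptight}
The function $\om_{k+1,\Ac}$ is a tight completion of $\psi_{k+1,\Ac}$.
\end{prop}

\begin{proof}
We abbreviate these functions by $\om$ and $\psi$.

{\bf Step 1: The five properties.} By Lemma \ref{lem:Qsums}, the series $\sum_Q|a|^{-1}|Q(\t,1)|^{-k-1}$ converges uniformly for $|u|\le A$, $v\ge\frac1A$, and it tends to $0$ as $\t\to i\infty$. This includes the case $k=0$. The bound in \eqref{eq:LQ} now gives the absolute convergence of $\psi$ and of \eqref{eq:omegadef}, as well as (C2)--(C5). By the integral in \eqref{eq:LQ}, we have
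\[
\Lc_Q(\g\t)-\Lc_Q(\g z)=\Lc_{Q\circ\g}(\t)-\Lc_{Q\circ\g}(z),
\]
and (C1) follows.

{\bf Step 2: Square-integrability.} Let $\zeta_\pm$ be the values of $\zeta$ at $z=\alpha_Q^\pm$. They lie on the unit circle, and
\[
\Lc_Q(\t)-\Lc_Q(z)=\sum_{j\ge1}\frac{\zeta_-^{-j}-\zeta_+^{-j}}j\zeta^j,\qquad\delta\coloneqq|\zeta_+-\zeta_-|=\frac{2\sqrt Dv}{|Q(\t,1)|}.
\]
The mean square of this series on any hyperbolic circle around $\t$ is at most $\sum_{j\ge1}\min(\delta^2,4j^{-2})\ll\delta$. By Minkowski's inequality,
\[
\left(v^\k M_r(\t)\right)^{\frac12}\ll\sum_{Q\in\Qc_D}\left(\frac v{|Q(\t,1)|}\right)^{k+\frac32}.
\]
This is bounded by Lemma \ref{lem:Qsums} (3), and so $\om\in\Hc$.

{\bf Step 3: The correction term.} By \eqref{eq:Qtrivial}, \eqref{eq:LQ}, and Minkowski's inequality, we have
\begin{equation}\label{eq:correction}
\left(v^\k\int_0^1|\om(\t,z)-\psi(\t)|^2du\right)^{\frac12}\le\frac{\sqrt D}y\sum_{Q\in\Qc_D}\frac1{|a|}\left(\int_0^1\frac{v^2du}{|Q(\t,1)|^2}\right)^{\frac12}.
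\end{equation}
If $\beta_Q>2+\sqrt D$, then $|\t-\alpha_Q^\pm|\ge\frac{\beta_Q}2$, and the summand is $O(va^{-2}\beta_Q^{-2})$. For the remaining forms, we use the convolution of two Poisson kernels,
\[
\int_\R\frac{v^2du}{|Q(\t,1)|^2}=\frac{2\pi v}{D+4a^2v^2}\ll\min\left(v,\frac1{|a|}\right).
\]
Thus, as $v\to0^+$, every summand in \eqref{eq:correction} tends to $0$ and is $O(|a|^{-\frac32}(1+\beta_Q)^{-\frac32})$. By Lemma \ref{lem:Qsums} (2) and dominated convergence, $\om(\cdot,z)-\psi$ is negligible.
\end{proof}

\subsection{The expansion of a single term}

\begin{lemma}\label{lem:single}
For $Q\in\Qc_D$, we have the identity of formal power series in $z-\t$
\[
\frac{\sqrt D}{Q(\t,1)^{k+1}}\int_\t^z\frac{dw}{Q(w,1)}=\sum_{m\text{ odd}}A_m\left(\frac{i\sqrt D}{2\pi}\right)^m\Ic_m\left(Q(\cdot,1)^{-k-1-m}\right)(\t,z).
\]
\end{lemma}

\begin{proof}
The identity makes sense for all real forms of positive discriminant. It is compatible with positive scaling of $Q$ and, by Lemma \ref{lem:Im} (1), with the action of $\SL_2(\R)$. We may thus assume that $Q(w,1)=w$ and $D=1$. Let $\nu\coloneqq k+\frac32$. Since $(\k)_{2m}=4^m(k+1)_m(\nu)_m$, we have
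\[
A_m^*\coloneqq A_m\left(\frac i{2\pi}\right)^mC_m=\frac{(\k)_{m-1}}{4^{m-1}m(\nu)_{m-1}}.
\]
With $t\coloneqq\frac{z-\t}\t$, the first series in \eqref{eq:Iexp} turns the claim into
\[
\log(1+t)=\sum_{m\text{ odd}}A_m^*t^m\,{}_2F_1(m,k+1+m;2k+2+2m;-t).
\]
Set $r\coloneqq\frac t{2+t}$. By the quadratic transformation
\[
{}_2F_1(a,b;2b;-t)=\left(1+\tfrac t2\right)^{-a}{}_2F_1\left(\tfrac a2,\tfrac{a+1}2;b+\tfrac12;r^2\right)
\]
(see \cite[\S15.8]{nist}), this is equivalent to
\[
2\sum_{j\text{ odd}}\frac{r^j}j=\sum_{m\text{ odd}}2^mA_m^*\sum_{j\ge0}\frac{(m)_{2j}}{4^jj!(\nu+m)_j}r^{m+2j}.
\]
We replace each power $r^j$ by $\frac{s^{j-1}}{(j-1)!}$. It then remains to show that
\begin{equation}\label{eq:neumann}
\frac{2\sinh(s)}s=\sum_{m\text{ odd}}\frac{2(\k)_{m-1}}{m!}\frac{(\frac s2)^{m-1}}{(\nu)_{m-1}}\,{}_0F_1\left(\nu+m;\frac{s^2}4\right).
\end{equation}
In terms of the Gegenbauer polynomials $C_j^{(\nu)}$, Gegenbauer's expansion \cite[\S10.23]{nist} reads
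\[
e^{s\xi}=\sum_{m\ge1}C_{m-1}^{(\nu)}(\xi)\frac{(\frac s2)^{m-1}}{(\nu)_{m-1}}\,{}_0F_1\left(\nu+m;\frac{s^2}4\right).
\]
We have $\frac d{d\xi}C_m^{(\nu-1)}=2(\nu-1)C_{m-1}^{(\nu)}$ and $C_m^{(\nu-1)}(\pm1)=(\pm1)^m\frac{(2\nu-2)_m}{m!}$. Hence $\int_{-1}^1C_{m-1}^{(\nu)}(\xi)d\xi$ equals $\frac{2(\k)_{m-1}}{m!}$ for odd $m$ and vanishes for even $m$. Integrating the expansion over $[-1,1]$ gives \eqref{eq:neumann}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:Knopp}}

We use twice that a cusp form $f$ satisfies
\begin{equation}\label{eq:antiderivative}
\D^{-m}f(\t)=\frac{(2\pi)^m}{(m-1)!}\int_0^\infty f(\t+is)s^{m-1}ds.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:Knopp}]
(1) This is Proposition \ref{prop:Knopptight} together with Theorem \ref{thm:tight} (1).

(2) By Theorem \ref{thm:tight} (2), we have $\om_{k+1,\Ac}=\sum_m\Ic_mf_m$ in $\Hc$, hence locally uniformly, and \eqref{eq:mean} holds. By \eqref{eq:Iexp}, the $f_m$ are determined recursively by the Taylor expansion of $\om_{k+1,\Ac}$ in $z-\t$. We may sum Lemma \ref{lem:single} over $Q\in\Ac$, because each Taylor coefficient involves finitely many $m$ and all sums over $Q$ converge locally uniformly. This gives $f_m=A_m(\frac{i\sqrt D}{2\pi})^mf_{k+1+m,\Ac}$ for odd $m$, and $f_m=0$ for even $m$.

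It remains to prove normal convergence. Since $A_m\le4(m-1)!\binom{k+m}k$, equation \eqref{eq:antiderivative} gives
\[
\left|\D^{-m}f_m(\t)\right|\le4\sqrt D\binom{k+m}k\int_0^\infty\sum_{Q\in\Qc_D}\left(\frac{\sqrt Ds}{|Q(\t+is,1)|}\right)^{m-1}\frac{ds}{|Q(\t+is,1)|^{k+2}}.
\]
We apply \eqref{eq:Qtrivial} separately for $s\le2\sqrt D$ and for $s\ge2\sqrt D$. It shows that the quotient in parentheses is at most $\max(\frac{2\sqrt D}{v+2\sqrt D},\frac12)<1$. By Lemma \ref{lem:Qsums}, the integral $\int_0^\infty\sum_Q|Q(\t+is,1)|^{-k-2}ds$ is locally bounded in $\t$. Thus $\sum_m\D^{-m}f_m$ converges normally. As in the proof of Theorem \ref{thm:tight} (3), its sum equals the limit in \eqref{eq:summable}, which is $\psi_{k+1,\Ac}$ by part (1).

(3) The function $\varphi_{k+1,D}$ is holomorphic and periodic, and it satisfies Hecke's bound by Lemma \ref{lem:Qsums} (3). So it has a bounded completion by Theorem \ref{thm:existence} (3).

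Assume that it has a tight completion, so that \eqref{eq:mean} holds for $\psi=\varphi_{k+1,D}$ and some cusp forms $f_m$. For $\sigma\in\SL_2(\R)$, let $(f|_\ell\sigma)(w)\coloneqq(cw+d)^{-\ell}f(\sigma w)$ and
\[
F(\sigma)\coloneqq\frac12\sum_{Q\in\Qc_D}\frac{\sgn((Q\circ\sigma)(1,0))}{(Q\circ\sigma)(i,1)^{k+1}},\qquad F_m(\sigma)\coloneqq\frac{(2\pi)^m}{(m-1)!}\int_0^\infty(f_m|_{\k+2m}\sigma)(i+is)s^{m-1}ds.
\]
These are bounded functions on $\Ga\backslash\SL_2(\R)$, by Lemma \ref{lem:Qsums} (3) and by Hecke's bound for $f_m$. Each $F_m$ is continuous. The series $F$ converges locally uniformly, so it is continuous outside the null set on which $\sigma\infty$ is a root of some $Q\in\Qc_D$. Furthermore, using \eqref{eq:antiderivative},
\[
F(\sigma_\t)=v^{\frac\k2}\varphi_{k+1,D}(\t),\qquad F_m(\sigma_\t)=v^{\frac\k2}\D^{-m}f_m(\t).
\]
Lemma \ref{lem:sarnak} and \eqref{eq:mean} therefore imply that $F=\sum_mF_m$ in $L^2(\Ga\backslash\SL_2(\R))$.

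Let $\rho_\vartheta\coloneqq\left(\begin{smallmatrix}\cos\vartheta&\sin\vartheta\\-\sin\vartheta&\cos\vartheta\end{smallmatrix}\right)$. Every holomorphic function on $\H$ is a series in the functions $(w-i)^j(w+i)^{-\ell-j}$, $j\ge0$, and $|_\ell\rho_\vartheta$ multiplies these by $e^{i(\ell+2j)\vartheta}$. Hence the Fourier series of $\vartheta\mapsto F_m(\sigma\rho_\vartheta)$ has positive frequencies only. The same is then true of $\vartheta\mapsto F(\sigma\rho_\vartheta)$ for almost every $\sigma$. For such $\sigma$, the Poisson integral of this function is bounded and holomorphic on the unit disc. At a jump discontinuity it would have different limits along different rays, which is impossible by Lindel\"of's theorem.

However, fix $Q\in\Qc_D$ and choose $\vartheta$ with $\sigma\rho_\vartheta\infty=\alpha_Q^+$. As $D$ is not a square, $\pm Q$ are the only forms in $\Qc_D$ with this root. Their terms in $F$ coincide because $k$ is even, and they jump at $\vartheta$. The sum of the other terms is continuous there. This contradiction proves (3).
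\end{proof}

\end{document}
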